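\documentclass[reqno,12pt]{amsart}
\usepackage{amssymb}
\usepackage{enumerate}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\eps}{\varepsilon}
\newcommand{\te}{\vartheta}
\renewcommand{\phi}{\varphi}
\newcommand{\id}{\operatorname{id}}

\title[Random interval homeomorphisms and their inverses]
{Random interval homeomorphisms and their inverses: a short proof of
the Alsed\`a--Misiurewicz theorem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Alsed\`a and Misiurewicz proved that a random system of interval
homeomorphisms with repelling endpoints has an attracting invariant
graph, provided that its orbits approach each other. They verified
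this condition for a family of piecewise linear maps. We give short,
self-contained proofs of both results. The verification, which was the
hard part, is reduced to the concavity of the square root, applied to
the inverse maps. It yields an explicit exponential rate.
\end{abstract}
\maketitle

\section{Introduction}

This paper concerns random compositions of increasing homeomorphisms
of $[0,1]$, viewed as a skew product over an invertible ergodic
transformation. When both endpoints repel on average, one expects the
orbits of all interior points to merge and to follow a single random
point, that is, the graph of a function on the base.

Alsed\`a and Misiurewicz~\cite{AM} established this picture in two
steps. Their general theorem \cite[Theorem~3.2]{AM} produces the graph
and shows that it is a forward and a pullback attractor, assuming that
orbits in almost every fiber approach each other. Their main result is
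that this assumption, and with it the whole picture, holds for a
one-parameter family of pairs of piecewise linear maps
\cite[Theorem~5.10 and Corollary~5.11]{AM}. This second step takes
eight lemmas. They construct a metric on $(0,1)$ which neither map
expands, show that orbits cross the midpoint infinitely often, and
estimate, case by case, how much an interval shrinks at each crossing.

Later work obtained contraction in greater generality by deeper
methods. Malicet \cite[Corollary~2.13]{Mal} proved exponential
contraction for interval homeomorphisms by means of an invariance
principle based on entropy. For $C^2$ diffeomorphisms, Gharaei and
Homburg \cite[Theorem~4.1]{GH} construct a stationary measure and use
relative entropy to show that its Lyapunov exponent is negative.
Czudek~\cite{Cz} adds large deviation and return time estimates to get
exponential decay of the mean distance in the $C^2$ case.

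Our proof of contraction needs no auxiliary metric, recurrence,
stationary measure or entropy, and not even the ergodic theorem. The
length of the image of an interval $K$ is the measure of the set of
points that the inverse map sends into $K$. Thus, instead of comparing
two forward orbits, it is enough to show that one inverse orbit is
unlikely to be in $K$. For the family of~\cite{AM} this is immediate,
because the inverse maps multiply the distance from the nearer
endpoint by $1+\kappa$ and $1-\kappa$, with a constant $\kappa$. On
average, the square root of this distance therefore drops by a fixed
factor at every step.

The ingredients have precedents. Matias and Silva
\cite[Theorem~3.1]{MS} (see also~\cite{DM}) bound the mean length of a
random image through the probability that it covers a given point.
They work under a splitting condition, which surjective maps cannot
satisfy. Power functions are applied to the inverse maps near the
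endpoints in \cite[Lemma~3.2]{GH} and in~\cite{CS}, in order to
construct a stationary measure. The duality between forward and
inverse dynamics is the subject of~\cite{Gor}. What we add is the
observation that these ideas together give contraction directly. For
the general theorem we keep the plan of~\cite{AM}, whose local
estimate goes back to Kan~\cite{Kan} and to Bonifant and
Milnor~\cite{BM}. We shorten it by working with the basins themselves,
as in \cite[Lemma~3.1]{GH}, instead of with an iterated limit, and by
identifying their boundaries with one integration.

Sections~\ref{basins} and~\ref{graph} prove the general theorem, and
Section~\ref{pl} proves the theorem on the piecewise linear family.
They make up the entire proof. The other two sections are complements.
Section~\ref{measures} recovers the remaining properties of the family
found in~\cite{AM}, and Section~\ref{other} applies the method to maps
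of no special form.

We end with a comment on two questions raised in~\cite{AM}, namely
whether the contraction is exponential and where it comes from. It is
exponential, as is known from~\cite{Mal}, and Theorem~\ref{contr}
gives a rate, which we do not claim to be optimal. Section~\ref{other}
shows that it can be traced to the escape of inverse orbits to the
endpoints, with no need for an analogue of the Schwarzian derivative.

\section{Basins of the endpoints}\label{basins}

Let $S$ be an invertible ergodic measure preserving transformation of
a probability space $(\Omega,\mu)$, with measurable inverse. Let
$I=[0,1]$ and let $\lambda$ be the Lebesgue measure on $I$. Consider a
measurable skew product $F(\te,x)=(S\te,f_\te(x))$ on $\Omega\times I$,
where each $f_\te$ is an increasing homeomorphism of $I$,
differentiable at $0$ and $1$. Denote the inverse of $f_\te$ by
$g_\te$, and write $F^n(\te,x)=(S^n\te,F^n_\te(x))$ for
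$n\in\mathbb Z$. For $n\ge1$ the map
\[
F^{-n}_\te=g_{S^{-n}\te}\circ\dots\circ g_{S^{-1}\te}
\]
is the inverse of $F^n_{S^{-n}\te}$. The hypotheses of~\cite{AM} are
the following.
\begin{enumerate}[(I)]
\item The exponents $\Lambda_i=\int\log f_\te'(i)\,d\mu(\te)$,
$i=0,1$, are positive.
\item There are only finitely many maps $f_\te$, or they are $C^2$
diffeomorphisms satisfying $|f_\te''|/(f_\te')^2\le C$ with a common
constant $C$.
\item $F$ is \emph{essentially contracting}: for almost every $\te$ we
have $|F^n_\te(x)-F^n_\te(y)|\to0$ as $n\to\infty$, for all
$x,y\in(0,1)$.
\end{enumerate}

For $i=0,1$ let
$B_i(\te)=\{x\in I:\lim_{n\to\infty}F^{-n}_\te(x)=i\}$, and set
\[
\phi(\te)=\lambda(B_0(\te)),\qquad \psi(\te)=1-\lambda(B_1(\te)).
\]
These functions are measurable by Fubini's theorem. Since the fiber
maps are increasing, $B_0(\te)$ is an interval with endpoints $0$ and
$\phi(\te)$, and $B_1(\te)$ is an interval with endpoints $\psi(\te)$
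and $1$. The two are disjoint, so $\phi\le\psi$. Moreover,
$f_\te(B_i(\te))=B_i(S\te)$, so for all $\te$ and $n$
\begin{equation}\label{inv}
F^n_\te(\phi(\te))=\phi(S^n\te),\qquad
F^n_\te(\psi(\te))=\psi(S^n\te).
\end{equation}

\begin{lemma}\label{positive}
If \textup{(I)} and \textup{(II)} hold, then $0<\phi\le\psi<1$ almost
everywhere.
\end{lemma}

\begin{proof}
By (I), $f_\te'(0)>0$ almost everywhere. Put
$q(\te)=e^{\Lambda_0/2}/f_\te'(0)$. There is $\eta\in(0,1)$ such that
for almost every $\te$
\begin{equation}\label{local}
g_\te(x)\le q(\te)\,x\qquad\text{for }0\le x\le\eta.
\end{equation}
For finitely many maps this follows from the definition of the
derivative. In the $C^2$ case, (II) says that $|(\log g_\te')'|\le C$,
so it suffices to have $C\eta\le\Lambda_0/2$.

The function $\log q$ is essentially bounded (in the $C^2$ case
because $g_\te'=1$ somewhere), and its integral is $-\Lambda_0/2<0$.
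By the Birkhoff Ergodic Theorem, the products
$Q_n=\prod_{k=1}^nq(S^{-k}\te)$ tend to $0$ for almost every $\te$.
If $0\le x\le\eta/\sup_{n\ge0}Q_n$, then~\eqref{local} gives, by
induction, $F^{-n}_\te(x)\le Q_nx\le\eta$ for all $n\ge0$. Hence
$x\in B_0(\te)$, and $\phi(\te)>0$. The proof that $\psi<1$ is
symmetric.
\end{proof}

\section{The attracting graph}\label{graph}

We can now prove the general theorem \cite[Theorem~3.2]{AM}. Let
$\mu_\phi$ be the image of $\mu$ under $\te\mapsto(\te,\phi(\te))$.

\begin{theorem}\label{main}
Assume \textup{(I)}, \textup{(II)} and \textup{(III)}. Then for almost
every $\te$ we have $\phi(\te)\in(0,1)$, and the following statements
hold, with limits taken as $n\to\infty$.
\begin{enumerate}[\upshape(a)]
\item $F^{-n}_\te(x)\to0$ for $x<\phi(\te)$, and $F^{-n}_\te(x)\to1$
for $x>\phi(\te)$.
\item The graph of $\phi$ is invariant: $f_\te(\phi(\te))=\phi(S\te)$.
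\item $|F^n_\te(x)-\phi(S^n\te)|\to0$ for every $x\in(0,1)$.
\item If $A\subset(0,1)$ is compact and $\eps>0$, then
$F^n_{S^{-n}\te}(A)\subset(\phi(\te)-\eps,\phi(\te)+\eps)$ for all
sufficiently large $n$.
\item If $\Omega$ is a compact metric space, $\mu$ is a Borel measure
and $F$ is continuous, then
$\frac1n\sum_{k=0}^{n-1}\delta_{F^k(\te,x)}\to\mu_\phi$ in the
weak-$*$ topology, for every $x\in(0,1)$.
\end{enumerate}
\end{theorem}

\begin{proof}
By Lemma~\ref{positive}, for almost every $\te$ both $\phi(\te)$ and
$\psi(\te)$ lie in $(0,1)$, so (III) applies to them.
Thus~\eqref{inv} gives (b) and (c). By the invariance of $\mu$ and
dominated convergence, it also gives
\[
\int(\psi-\phi)\,d\mu
=\int\bigl(F^n_\te(\psi(\te))-F^n_\te(\phi(\te))\bigr)\,d\mu(\te)
\longrightarrow0.
\]
Hence $\psi=\phi$ almost everywhere, which is (a).

For (d), take $u<\phi(\te)<v$ in $I$ with $v-u<\eps$. By (a), for
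large $n$ the interval $F^{-n}_\te((u,v))$ contains $A$. Equivalently,
$F^n_{S^{-n}\te}(A)\subset(u,v)$.

For (e), apply the Birkhoff Ergodic Theorem to
$\te\mapsto h(\te,\phi(\te))$, with $h$ running over a countable dense
subset of $C(\Omega\times I)$. This proves (e) for $x=\phi(\te)$. By
(c) and the uniform continuity of $h$, the limit is the same for every
$x\in(0,1)$.
\end{proof}

\begin{remark}
In~\cite{AM} the function is stated to take values in $(0,1)$. To
arrange this, set it equal to $1/2$ on the invariant null set where it
is $0$ or $1$. We leave $\phi$ unchanged, so that~\eqref{inv} holds
everywhere.
\end{remark}

\section{The piecewise linear family}\label{pl}

Fix $c\in(0,1/2)$. The maps studied in~\cite{AM} are
\[
f_0(x)=\begin{cases}
\dfrac{x}{2(1-c)}&\text{for }x\le1-c,\\[2ex]
1-\dfrac{1-x}{2c}&\text{for }x\ge1-c,
\end{cases}
\qquad f_1(x)=1-f_0(1-x).
\]
The base is the shift $\sigma$ on $\Sigma=\{0,1\}^{\mathbb Z}$ with
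the $(1/2,1/2)$ Bernoulli measure $\mu$, and
$F(\omega,x)=(\sigma\omega,f_{\omega_0}(x))$.

Put $\kappa=1-2c\in(0,1)$ and $m(t)=\min(t,1-t)$. The inverses of
$f_0$ and $f_1$ are
\begin{equation}\label{inverses}
g_0(t)=t+\kappa\,m(t),\qquad g_1(t)=t-\kappa\,m(t).
\end{equation}
Indeed, these maps fix $0$ and $1$, are affine on each half of $I$,
and send $1/2$ to $1-c$ and to $c$, respectively. Set
\[
V(t)=\sqrt{m(t)},\qquad
\rho=\frac{\sqrt{1+\kappa}+\sqrt{1-\kappa}}2 .
\]
The square root is strictly concave, so $\rho<1$.

\begin{lemma}\label{drift}
For every $t\in I$ we have
$\frac12V(g_0(t))+\frac12V(g_1(t))\le\rho\,V(t)$.
\end{lemma}

\begin{proof}
Let $p\in\{0,1\}$ be an endpoint nearest to $t$. By~\eqref{inverses},
the distances of $g_0(t)$ and $g_1(t)$ from $p$ are $(1+\kappa)m(t)$
and $(1-\kappa)m(t)$, in some order. Now use $V(s)\le\sqrt{|s-p|}$.
\end{proof}

For $\delta\in(0,1/2)$, let $L_{n,\delta}(\omega)$ be the length of
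the interval $F^n_\omega([\delta,1-\delta])$.

\begin{theorem}\label{contr}
For all $n\ge1$ we have
$\int L_{n,\delta}\,d\mu\le\rho^n/\sqrt\delta$. Moreover, if
$\rho<r\le1$, then for almost every $\omega$ and all $x,y\in(0,1)$
\[
\lim_{n\to\infty}r^{-n}\,|F^n_\omega(x)-F^n_\omega(y)|=0.
\]
In particular, $F$ is essentially contracting.
\end{theorem}

\begin{proof}
A point $t$ lies in $F^n_\omega([\delta,1-\delta])$ exactly when the
value of $V$ at its preimage is at least $\sqrt\delta$. Therefore
\[
\sqrt\delta\,L_{n,\delta}(\omega)\le
\int_0^1V\bigl(g_{\omega_0}\circ\dots\circ
g_{\omega_{n-1}}(t)\bigr)\,dt .
\]
Average over $\omega_0$, then over $\omega_1$, and so on. By
Lemma~\ref{drift}, each step removes the outermost map and contributes
a factor $\rho$. Since $V\le1$, the first assertion follows.

Consequently, $\sum_n r^{-n}L_{n,\delta}$ has a finite integral, so
$r^{-n}L_{n,\delta}\to0$ almost everywhere, simultaneously for
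$\delta=1/3,1/4,\dots$. Any two points of $(0,1)$ lie in
$[\delta,1-\delta]$ for one of these $\delta$.
\end{proof}

\begin{corollary}\label{family}
For every $c\in(0,1/2)$ the map $F$ satisfies \textup{(I)},
\textup{(II)} and \textup{(III)}, and hence all conclusions of
Theorem~\ref{main}. The convergence in \textup{(c)} is exponential.
\end{corollary}

\begin{proof}
We have $\Lambda_0=\Lambda_1=-\frac12\log(1-\kappa^2)>0$, there are
two fiber maps, and (III) is Theorem~\ref{contr}. For the rate, take
$y=\phi(\omega)$ in that theorem.
\end{proof}

\begin{remark}
The maps $F^n_\omega$ with $n\ge1$ involve only
$\omega_0,\omega_1,\dots$, so Theorem~\ref{contr} holds over the
one-sided shift too. The longer argument of~\cite{AM} has a by-product
which ours lacks, and which the theorems do not use. It names a set of
full measure on which contraction occurs, namely the sequences in
which both symbols have frequency $1/2$.
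\end{remark}

\section{Measures and the one-sided shift}\label{measures}

We stay with the piecewise linear family. Let $F_+$ be the
corresponding skew product over the one-sided shift
$(\Sigma_+,\sigma_+,\mu_+)$, and let $P\colon\Sigma\to\Sigma_+$ delete
the negative coordinates. Call an invariant probability measure of $F$
or $F_+$ \emph{nontrivial} if it projects to the Bernoulli measure and
gives full mass to $\{0<x<1\}$. The next theorem collects the results
of \cite[Sections~6 and~7]{AM}.

\begin{theorem}\label{rest}
For every $c\in(0,1/2)$ the following hold.
\begin{enumerate}[\upshape(i)]
\item The function $\phi$ depends only on the negative coordinates and
has distribution $\lambda$. Thus
$(P\times\id)_*\mu_\phi=\mu_+\times\lambda$.
\item The only nontrivial invariant measures of $F$ and $F_+$ are
$\mu_\phi$ and $\mu_+\times\lambda$, respectively. Both are ergodic.
\item For almost every $x\in I$ the set $\phi^{-1}(x)$ is dense in
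$\Sigma$. Hence $\phi$ has a dense graph.
\item No measurable $\phi_+\colon\Sigma_+\to(0,1)$ has property
\textup{(c)} of Theorem~\ref{main} for $F_+$.
\end{enumerate}
\end{theorem}

\begin{proof}
(i) The maps
$F^{-n}_\omega=g_{\omega_{-n}}\circ\dots\circ g_{\omega_{-1}}$, and
hence $\phi$, involve only negative coordinates. Since
$g_0+g_1=2\id$, we have $\int F^{-n}_\omega(t)\,d\mu=t$. Letting
$n\to\infty$ and using (a), we get $\mu\{\phi<t\}=t$ whenever
$\mu\{\phi=t\}=0$, so for all but countably many $t$. This determines
the distribution. The last claim holds because $\phi$ and $P$ are
independent.

(ii) By (b), $\mu_\phi$ is invariant and $(F,\mu_\phi)$ is isomorphic
to $(\sigma,\mu)$. By (i), $(F_+,\mu_+\times\lambda)$ is a factor of
it. Thus both measures are invariant and ergodic. If $\nu$ is
nontrivial for $F$ and $h$ is continuous, then by (e) the Birkhoff
averages of $h$ converge $\nu$-almost everywhere to
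$\int h\,d\mu_\phi$. Integration gives
$\int h\,d\nu=\int h\,d\mu_\phi$. For $F_+$ argue in the same way,
applying (e) to $h\circ(P\times\id)$.

(iii) We follow~\cite{AM}. The set $\phi(\Sigma)$ is analytic, hence
Lebesgue measurable, and has full measure by (i). Let $Z$ be a
cylinder fixing $\omega_{-n},\dots,\omega_n$, and let
$H=f_{\omega_{-1}}\circ\dots\circ f_{\omega_{-n}}$. On $Z$ we have
$\phi=H\circ\phi\circ\sigma^{-n}$, and $\phi\circ\sigma^{-n}$ does not
involve the fixed coordinates. So $\phi(Z)=H(\phi(\Sigma))$, which has
full measure because $H$ is a piecewise linear homeomorphism. Now
intersect these sets over the countably many $Z$.

(iv) If $\phi_+$ had this property, then $D=|\phi-\phi_+\circ P|$
would satisfy $\int D\,d\mu=\int D\circ\sigma^n\,d\mu\to0$, by (c).
Then $\phi$ would coincide almost everywhere with a function of $P$.
Being independent of $P$, it would be almost everywhere constant,
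contrary to (i).
\end{proof}

\section{Other maps over a Bernoulli shift}\label{other}

The formula~\eqref{inverses} gives the quickest proof and the rate,
but the method does not depend on it. Let the base now be any
two-sided Bernoulli shift on a finite alphabet, with positive
probabilities, and let the fiber map $f_{\omega_0}$ depend only on
$\omega_0$. We keep the setting of Section~\ref{basins} and the
notation $L_{n,\delta}$. The contraction asserted below is known
(see \cite{Mal,GH}); the point is again the proof.

\begin{proposition}
Assume \textup{(I)}, and that $\max_jf_j(x)>x$ for every $x\in(0,1)$.
Then $\sum_n\int L_{n,\delta}\,d\mu<\infty$ for every
$\delta\in(0,1/2)$. Hence \textup{(III)} holds and Theorem~\ref{main}
applies.
\end{proposition}

\begin{proof}
By Lemma~\ref{positive}, $\mu\{\phi>\eps\}>0$ for some $\eps\in(0,1)$.
The orbit of $\eps$ under the continuous map $\max_jf_j$ increases to
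$1$, so some composition of the maps $f_j$, say of length $k$, sends
$\eps$ above $1-\delta$. Since $\phi(\sigma^{-k}\omega)$ is
independent of $\omega_{-k},\dots,\omega_{-1}$, it follows
from~\eqref{inv} that $\mu\{\phi>1-\delta\}>0$. Therefore, for some
$N\ge1$, the set
\[
E=\{\omega:F^{-i}_\omega(1-\delta)<\delta\text{ for all }i\ge N\}
\]
has positive measure.

Fix $t\in I$ and let
$A_n(t)=\{\omega:F^{-n}_\omega(t)\in[\delta,1-\delta]\}$. This set
involves only $\omega_{-n},\dots,\omega_{-1}$, while $\sigma^n(E)$
involves only earlier coordinates, so the two are independent. By
monotonicity, a point of $A_n(t)\cap\sigma^n(E)$ belongs to no
$A_{n+i}(t)$ with $i\ge N$. Thus every $\omega$ lies in at most $N$ of
these intersections, and
\[
\mu(E)\sum_n\mu(A_n(t))\le N .
\]
Now integrate over $t$. By Fubini's theorem,
\[
\int_0^1\mu(A_n(t))\,dt=\int L_{n,\delta}\circ\sigma^{-n}\,d\mu
=\int L_{n,\delta}\,d\mu ,
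\]
so $\sum_n\int L_{n,\delta}\,d\mu\le N/\mu(E)$. Property (III) follows
as in the proof of Theorem~\ref{contr}.
\end{proof}

\end{document}
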